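\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainexample}[maintheorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainremark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\lieg}{\mathfrak{g}}
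\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}

\title{The $(\lieg,K)$-module of all polyharmonic Maa\ss{} forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We decompose the space of all polyharmonic weak Maa\ss{} forms of a fixed arithmetic type into indecomposable modules. The result holds for every lattice with cusps in $\SL(\RR)$, every finite dimensional type, and all complex weights and eigenvalues. At most four summands occur in each block: two have infinite multiplicity, and the other two are counted by group cohomology. We deduce exactly which Harish-Chandra modules occur for a given type. This extends the classification and realization of ten families of cyclic modules by Alfes--Burban--Raum. For unitary types we give the decomposition and the criterion for every prescribed rate of growth. Finally, if the type may vary, we show that every Harish-Chandra module for $\SL(\RR)$ is realized with moderate growth on every lattice. In the presence of cusps, it is realized by cusp forms if and only if it has no nonzero finite dimensional submodule.

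\medskip\noindent
\textsf{polyharmonic Maa\ss{} forms $\cdot$ Harish-Chandra modules $\cdot$ Gelfand quiver $\cdot$ Eichler cohomology}

\smallskip\noindent
\textsf{MSC Primary: 11F37, 17B10 $\cdot$ MSC Secondary: 11F72, 11F75, 16G20}
\end{abstract}

\section*{Introduction}

Weak Maa\ss{} forms, unlike square-integrable automorphic forms, generate representations that need not be semisimple. The resulting extensions carry arithmetic information. The shadow of a mock modular form, the non-holomorphic term of the weight-$2$ Eisenstein series, and the Kronecker limit formula are all instances of this.

Following first results by Schulze-Pillot~\cite{SP}, Bringmann and Kudla~\cite{BK} found the nine kinds of Harish-Chandra modules that a harmonic weak Maa\ss{} form of integral weight can generate. Half-integral weights were treated in~\cite{AR}. Alfes, Burban, and Raum~\cite{ABR} passed to \emph{poly}harmonic forms of integral weight. They proved that such a form generates a cyclic representation of the two-cyclic or the Gelfand quiver, and that this leaves ten cases Ia--d, IIa--b, IIIa--d. They realized each case for a suitable subgroup of $\SL(\ZZ)$ and a suitable representation~$\rho$. Their theorems leave open which cases occur for a given group and a given~$\rho$, how fast the forms have to grow, and which modules are generated by several forms at once. The last question involves all representations of the Gelfand quiver. These come in continuous families, and we refer to Burban--Gnedin~\cite{BG} for their classification and its history.

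In the present work we answer these questions by determining the module of all forms. Let $\Gamma\subset G=\SL(\RR)$ be a lattice, which we may assume contains $-1$, and let $\kappa\in\CC$. An \emph{arithmetic type} $\rho$ is a nonzero, finite dimensional, not necessarily unitary multiplier system for the weights in $\kappa+2\ZZ$. For $\kappa\in\ZZ$ this is a representation of $\Gamma$ with $\rho(-1)=(-1)^\kappa$. Given $l\in\CC$, we consider the forms of weight $k\in\kappa+2\ZZ$ and type $\rho$ that grow at most exponentially at the cusps and vanish under a power of
\[
  t=-\Delta_k+\tfrac14\big((k-1)^2-l^2\big),\qquad
  \Delta_k=-\rR_{k-2}\rL_k,\quad \rR_k=2i\partial_\tau+ky^{-1},\quad \rL_k=-2iy^2\partial_{\ov\tau}.
\]
Their direct sum over $k$ is a module $\cA^!_l(\rho)$ for $\lieg=\mathfrak{sl}_2(\CC)$. In weights $k=1\pm l$ it consists of the polyharmonic weak Maa\ss{} forms of all depths.

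\subsection*{The classification}

The block of $\lieg$-modules that contains $\cA^!_l(\rho)$ has one, two, or three simple objects. Three occur precisely if $\pm l$ is a positive integer congruent to $\kappa+1$ modulo~$2$, and we then take $l>0$. They are the $l$-dimensional module $S_*$ and the discrete series $S_\pm$. We write $I_*$ and $I_\pm$ for their injective hulls. There is one further module $J$ of similar shape, whose socle is $S_+\oplus S_-$. We refer to $J$ and the indecomposable injectives of all blocks as \emph{standard modules}; see Definition~\ref{def:standard}. Let $\rho_m$ be the $m$-th symmetric power of the standard representation of $G$, and set
\[
  h^i=\dim \rH^i(\Gamma,\rho\otimes\rho_{l-1}).
\]

\begin{maintheorem}\label{thm:A}
Let $\Gamma$ be a lattice with cusps and $\rho$ any arithmetic type. If the block has three simple objects, then
\[
  \cA^!_l(\rho)\;\cong\; I_*^{\,h^0}\oplus J^{\,h^1}\oplus I_+^{(\infty)}\oplus I_-^{(\infty)},
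\]
where $(\infty)$ indicates a countably infinite direct sum. In every other block, $\cA^!_l(\rho)$ is the direct sum of countably infinitely many copies of the injective hull of each simple object.
\end{maintheorem}

\begin{maincorollary}\label{cor:B}
In a block with three simple objects, a Harish-Chandra module $M$ embeds into $\cA^!_l(\rho)$ if and only if $\dim\Hom(S_*,M)\le h^0$. In every other block, all Harish-Chandra modules embed.

In particular, Cases Ia and IIIb occur for $\rho$ in a given weight and depth if and only if $h^0\neq0$. The other eight cases occur for every $\Gamma$ and every $\rho$, in all weights and depths in which they are defined.
\end{maincorollary}

\begin{mainremark}
(1) The band modules, which make up the continuous families for the Gelfand quiver, do not contain $S_*$ by~\cite{BG}. All of them are therefore generated by scalar-valued forms.

(2) The failure of Case Ia for scalar-valued forms of negative weight was observed in~\cite{SP,BK}. For $\SL(\ZZ)$ and the trivial type, Matsusaka~\cite{Mat} constructed bases for the spaces of polyharmonic weak Maa\ss{} forms.
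\end{mainremark}

The multiplicities become finite once we bound the growth. For $a\ge0$, let $\cA^a_l(\rho)$ consist of the forms that are $O(e^{2\pi(a+\varepsilon)y})$ at every cusp for all $\varepsilon>0$. Let $\cS^a_l(\rho)$ consist of those that vanish under $t$ and are $O(e^{-2\pi(a+\varepsilon)y})$ for some $\varepsilon>0$. Here cusps are scaled to width~$1$. We write $N(a)$ for the number of Fourier exponents $\nu$ of $\rho$ with $|\Re\nu|\le a$, counted with multiplicity over all cusps.

\begin{maintheorem}\label{thm:C}
Let $\Gamma$ be a lattice with cusps. Assume that $\rho$ is unitary and $a\ge0$ is arbitrary, or that $\rho$ is arbitrary and $a$ is sufficiently large in terms of $\rho$ and $l$. Then $\cS^a_l(\rho)$ is semisimple of finite length, and $\cA^a_l(\rho)$ is the direct sum of $\cS^a_l(\rho)$ and exactly $N(a)$ standard modules. If the block has several standard modules, their multiplicities are given by \eqref{eq:mult1} and \eqref{eq:mult2} in terms of holomorphic modular forms. A Harish-Chandra module in the block embeds into $\cA^a_l(\rho)$ if and only if it satisfies the inequalities~\eqref{eq:criterion}.
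\end{maintheorem}

\begin{mainremark}
For $a=0$ and unitary $\rho$ we obtain the usual automorphic forms of moderate growth. In that setting the surjectivity of the Laplace operator modulo cusp forms is known; see~\cite{Cas,Fr} and~\cite[Section~5]{GV}, and~\cite{LR} for explicit bases in level~$1$. The nearly holomorphic part was decomposed by Pitale--Saha--Schmidt~\cite{PSS}.
\end{mainremark}

\begin{mainexample}\label{ex:D}
Let $\Gamma=\SL(\ZZ)$, let $\rho$ be trivial, and let $l\ge3$ be odd. If $s$ is the dimension of the space of cusp forms of weight $l+1$, then for integers $a\ge0$ we have
\[
  \cA^a_l\cong S_+^{\max(s-a,0)}\oplus S_-^{\max(s-a,0)}\oplus J^{2\min(a,s)+1}\oplus I_+^{\max(a-s,0)}\oplus I_-^{\max(a-s,0)}.
\]
Independently of the depth, Cases Id and IIIa occur for all $a$, Cases Ib, Ic, IIIc, and IIId occur if and only if $a\ge s+1$, and Cases Ia and IIIb never occur.
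\end{mainexample}

\subsection*{The realization by cusp forms}

Several of the realizations in~\cite[Theorem~B]{ABR} grow exponentially, and Example~\ref{ex:D} shows that this can be unavoidable for a fixed type. If the type may be chosen freely, as in that theorem, exponential growth is never needed. We call a form \emph{cuspidal} if it decays exponentially at all cusps.

\begin{maintheorem}\label{thm:E}
Let $\Gamma\subset\SL(\RR)$ be any lattice, cocompact or not, and let $M$ be any Harish-Chandra module for $\SL(\RR)$.
\begin{enumerate}
\item[(1)] There is a finite dimensional representation $\rho$ of $\Gamma$ such that $M$ embeds into the automorphic forms of moderate growth for $\rho$.
\item[(2)] If $\Gamma$ has cusps, then $M$ embeds into the cusp forms for some $\rho$ if and only if $M$ has no nonzero finite dimensional submodule.
\end{enumerate}
\end{maintheorem}

\begin{mainremark}
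In particular, all cases other than Ia and IIIb are realized by cusp forms, in every depth in which they are defined. The construction also shows that Theorem~\ref{thm:C} fails for some non-unitary types at $a=0$; see Remark~\ref{rm:sharp}. Our proofs give existence, and do not provide explicit formulas like those in~\cite{ABR}.
\end{mainremark}

\subsection*{Structure of the paper}

Section~\ref{sec:blocks} describes the blocks by quivers. In Section~\ref{sec:divisible} we classify the modules on which $t$ is surjective, together with their submodules of finite length. The required surjectivity on automorphic forms is established in Section~\ref{sec:analysis}. We combine these results in Section~\ref{sec:decomposition} to prove Theorems~\ref{thm:A} and~\ref{thm:C}. Section~\ref{sec:cuspidal} contains the proof of Theorem~\ref{thm:E}.

\section{Blocks and their standard modules}\label{sec:blocks}

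\subsection{Quiver descriptions}

Let $H,X,Y$ be the usual basis of $\lieg$ adapted to $K=\mathrm{SO}_2(\RR)$, with $[H,X]=2X$, $[H,Y]=-2Y$, $[X,Y]=H$, and let $C=H^2-2H+4XY$. We write $\cC$ for the category of $\lieg$-modules $M=\bigoplus_{k\in\CC}M_k$ on which $H$ is diagonalizable and $C$ is locally finite. Its objects of finite length are called \emph{Harish-Chandra modules}. Those with integral weights are the Harish-Chandra modules for $G$ in the sense of~\cite{ABR}.

Every object of $\cC$ is a direct sum of objects of the blocks $\cC_{\kappa,l}$, in which the weights lie in $\kappa+2\ZZ$ and $t=\frac14(C-l^2+1)$ is locally nilpotent. For $p\in\kappa+1+2\ZZ$ we have
\begin{equation}\label{eq:XY}
  XY|_{M_{p+1}}=t+\tfrac14(l^2-p^2),\qquad YX|_{M_{p-1}}=t+\tfrac14(l^2-p^2).
\end{equation}
We call $p$ a \emph{wall} if $p=\pm l$. If there is one wall, we choose the sign of $l$ so that it is $l$. If there are two walls, then $l$ is a nonzero integer, and we choose $l>0$. We attach to $M$ a diagram of $\CC[t]$-modules as follows.
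\begin{itemize}
\item \emph{No wall.} There is one vertex, and $V_\circ=M_k$ for any fixed $k\in\kappa+2\ZZ$.
\item \emph{One wall.} The diagram is $V_-\rightleftarrows V_+$, with $V_\pm=M_{l\pm1}$ and arrows $X$ and $Y$.
\item \emph{Two walls.} The diagram is $V_-\rightleftarrows V_*\rightleftarrows V_+$, with $V_\pm=M_{\pm(l+1)}$ and $V_*=M_{1-l}$. The arrows $A_\pm:V_\pm\to V_*$ and $B_\pm:V_*\to V_\pm$ are $A_-=X$, $B_-=Y$, $A_+=X^{1-l}Y$, and $B_+=X^l$.
\end{itemize}
The next statement goes back to Gelfand; compare~\cite[Section~1]{ABR}.

\begin{lemma}
This assignment is an equivalence from $\cC_{\kappa,l}$ to the category of diagrams of the given shape in which $t$ is locally nilpotent and every composition of two opposite arrows equals~$t$.
\end{lemma}

\begin{proof}
If $p$ is not a wall, the operators in \eqref{eq:XY} are invertible. Hence $X$ identifies all weight spaces that are not separated by a wall, and $Y$ is determined between them by \eqref{eq:XY}. Conversely, these rules extend any diagram to a graded space with operators $X,Y$ that satisfy \eqref{eq:XY}, and hence $[X,Y]=H$. They also extend morphisms uniquely.
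\end{proof}

We identify modules with their diagrams. Each vector generates a finite dimensional diagram, so every module is the union of its submodules of finite length. There is one simple module $S_i$ for each vertex $i$.

\subsection{Standard modules}

Let $E=\CC(\!(t)\!)/\CC[\![t]\!]$. This $\CC[t]$-module is divisible and therefore injective.

\begin{definition}\label{def:standard}
For a vertex $i$, let $I_i$ be the diagram with $E$ at every vertex in which the arrows pointing towards $i$ are the identity and those pointing away from $i$ are $t$. If there are two walls, let $J$ be the diagram with $E$ at every vertex, $B_\pm=1$, and $A_\pm=t$. We call $I_i$ and $J$ the \emph{standard modules}.
\end{definition}

The standard modules thus exhaust the ways of labeling each pair of opposite arrows by $1$ and $t$. Their endomorphism ring is $\CC[\![t]\!]$, so they are indecomposable. For two walls they are dual to the four lattices over the Gelfand order that appear in~\cite[Section~2]{ABR}.

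\begin{lemma}\label{la:injective}
We have $\Hom(M,I_i)=\Hom_{\CC[t]}(V_i,E)$. The module $I_i$ is the injective hull of $S_i$ in~$\cC$.
\end{lemma}

\begin{proof}
Given $\phi_i:V_i\to E$, the component at another vertex has to be the composition of $\phi_i$ with the shortest path to $i$. These components define a morphism, since opposite arrows compose to $t$. Hence $I_i$ is injective, and its socle is $S_i$ by inspection.
\end{proof}

\section{Divisible modules and their submodules}\label{sec:divisible}

We call $M\in\cC_{\kappa,l}$ \emph{divisible} if $t$ is surjective on it. Let $o$ be the vertex $\circ$, $+$, or $*$ if there are zero, one, or two walls, respectively. Every other vertex is adjacent to $o$.

\begin{lemma}\label{la:chain}
Assume that $t$ is surjective on $V_o$, and let $0\ne v\in V_o$ with $tv=0$. Choose $v_1=v,v_2,\ldots\in V_o$ with $tv_{n+1}=v_n$. Then the submodule $M_v$ generated by the $v_n$ is standard. An arrow $B$ leaving $o$ has label $t$ in $M_v$ if $Bv=0$, and label $1$ otherwise.
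\end{lemma}

\begin{proof}
The span $E_v$ of the $v_n$ is isomorphic to $E$. The module $M_v$ has $E_v$ at $o$ and $BE_v$ at the target of $B$. If $Bv\neq0$, then $B:E_v\to BE_v$ is bijective. If $Bv=0$, then $B$ and $t=AB$ have the same kernel on $E_v$, where $A$ is the opposite arrow. In this case $A:BE_v\to E_v$ is bijective.
\end{proof}

\begin{theorem}\label{thm:divisible}
Every divisible module is a direct sum of standard modules. The total number of summands is the dimension of $\ker t$ on any weight space. Write $m_i$ and $m_J$ for the multiplicities of $I_i$ and $J$. For one wall we have $m_+=\dim\ker(Y|V_+)$ and $m_-=\dim\ker(X|V_-)$. For two walls we have
\begin{align*}
  m_*&=\dim(\ker B_+\cap\ker B_-), & m_*+m_\pm&=\dim\ker B_\mp,\\
  m_J&=\dim\big(\ker A_+/B_+(\ker B_-)\big), & m_J+m_\pm&=\dim\ker A_\pm.
\end{align*}
\end{theorem}

\begin{proof}
At most two arrows leave $o$, and their kernels are subspaces of $\ker(t|V_o)$. Choose a basis of $\ker(t|V_o)$ that contains a basis of each of these subspaces, and form $E_v$ and $M_v$ for every basis vector $v$. Induction on the order of nilpotency shows that $V_o=\bigoplus_vE_v$. An arrow $B$ leaving $o$ is surjective, because $BA=t$ is. Its kernel is spanned by some of the $v$, so its target equals $\bigoplus_vBE_v$. Thus $M=\bigoplus_vM_v$. The formulas are additive in $M$ and hold for each standard module.
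\end{proof}

To describe submodules, we attach to each vertex $i$ three spaces $U^0_i(M)\supseteq U^1_i(M)\supseteq U^2_i(M)$. The space $U^0_i(M)$ consists of the vectors in $V_i$ that vanish under $t$ and all arrows leaving $i$, so that $\bigoplus_iU^0_i(M)$ is the socle. The space $U^1_i(M)$ is its intersection with the sum of $tV_i$ and the images of the arrows ending at $i$. If there are two walls, we put $U^2_\pm(M)=B_\pm(\ker B_\mp)$. In all other cases we put $U^2_i(M)=U^1_i(M)$.

\begin{theorem}\label{thm:criterion}
Let $M'=\bigoplus_i(S_i^{s_i}\oplus I_i^{m_i})\oplus J^{m_J}$, where infinite multiplicities are allowed. Put $n_i=m_J$ if there are two walls and $i=\pm$, and $n_i=0$ otherwise. A Harish-Chandra module $M$ in the same block embeds into $M'$ if and only if for all vertices $i$ we have
\begin{equation}\label{eq:criterion}
  \dim U^2_i(M)\le m_i,\qquad \dim U^1_i(M)\le m_i+n_i,\qquad \dim U^0_i(M)\le m_i+n_i+s_i.
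\end{equation}
\end{theorem}

\begin{proof}
The space $U^0_i(M')$ has one basis vector for each summand $S_i$, each summand $I_i$, and, if $i=\pm$, each summand $J$. The vectors from $I_i$ and $J$ span $U^1_i(M')$, and those from $I_i$ span $U^2_i(M')$. Since morphisms preserve the $U^j_i$, the inequalities are necessary.

Assume that they hold, and fix $i$. There is an injective linear map $U^0_i(M)\to U^0_i(M')$ that sends $U^j_i(M)$ into $U^j_i(M')$ for $j=1,2$. We extend each of its finitely many nonzero coordinates to a morphism.

A coordinate that belongs to $I_i$ extends to a $\CC[t]$-linear map $V_i\to E$, and Lemma~\ref{la:injective} applies. A coordinate that belongs to $S_i$ vanishes on $U^1_i(M)$. It therefore extends to a linear form on $V_i$ that vanishes on $tV_i$ and on the images of all arrows, which is a morphism to $S_i$. Finally, consider a coordinate that belongs to $J$, say for $i=+$. It vanishes on $U^2_+(M)$, and we extend it to $\phi_+:V_+\to E$. Then $\phi_*=\phi_+B_+$ vanishes on $\ker B_-$. As $E$ is injective, we can write $\phi_*=\phi_-B_-$ with $\phi_-:V_-\to E$. We have $\phi_*A_\pm=t\phi_\pm$, so $(\phi_-,\phi_*,\phi_+)$ is a morphism to $J$.

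For every $i$ we have found a morphism $M\to M'$ that is injective on $U^0_i(M)$. Injectivity on this finite dimensional space is a Zariski open condition. A generic linear combination of these morphisms is thus injective on the socle, and hence injective.
\end{proof}

\section{The Laplace operator on forms of exponential growth}\label{sec:analysis}

\subsection{Arithmetic types}

The universal cover $\widetilde G$ consists of pairs of an element of $G$ and a branch of $\log(c\tau+d)$ on $\HH$. For $k\in\CC$ we set $(f|_kg)(\tau)=e^{-k\log(c\tau+d)}f(g\tau)$. Let $\widetilde\Gamma\subset\widetilde G$ be the preimage of the lattice $\Gamma\ni-1$. An arithmetic type is a nonzero, finite dimensional representation $\rho$ of $\widetilde\Gamma$ with $\rho(-1,\pi i)=e^{-\pi i\kappa}$. This includes the setting of~\cite{ABR}: one extends $\rho$ if $-1$ is missing from the group, and passes to an eigenspace of $\rho(-1)$ otherwise.

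A \emph{form} of weight $k\in\kappa+2\ZZ$ is a smooth function with $f|_k\gamma=\rho(\gamma)f$ for all $\gamma\in\widetilde\Gamma$. The forms of all weights make up a $\lieg$-module with $H=k$, $X=\rR_k$, and $Y=\rL_k$, which is the one obtained by pullback to $\widetilde G$. The \emph{conjugate} $y^{\ov k}\,\ov f$ has weight $-\ov k$ and type $\ov\rho$, and conjugation interchanges $\rR$ and $\rL$. Forms of weight $k$ and type $\rho$ are paired with forms of weight $-k$ and type $\rho^\vee$ by
\begin{equation}\label{eq:pairing}
  \int_{\Gamma\backslash\HH}\langle f,g\rangle\,d\mu,\qquad d\mu=y^{-2}\,dx\,dy.
\end{equation}
The operators $\rR$ and $\rL$ are formally skew-symmetric for this pairing, and $t$ is formally symmetric.

For each cusp $\fc$ choose $g_\fc\in\widetilde G$ such that its stabilizer is generated by the center and $g_\fc Tg_\fc^{-1}$, where $T=\big(\big(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\big),0\big)$. Write $\rho(g_\fc Tg_\fc^{-1})=e^{2\pi i\Lambda_\fc}$, with $\Lambda_\fc$ Hermitian if $\rho$ is unitary. Then $f_\fc=e^{-2\pi i\Lambda_\fc x}f|_kg_\fc$ has period $1$ in $x$. The \emph{exponents} of $\rho$ are the eigenvalues of $\Lambda_\fc+n$ for all $\fc$ and all $n\in\ZZ$, with their algebraic multiplicities. Growth conditions refer to the functions $f_\fc$ as $y\to\infty$.

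\subsection{Fredholm theory}

We regard the cusps as cylindrical ends. The next two lemmas are instances of the theory of Lockhart--McOwen~\cite{LM}, and we include the proofs for our setting.

Fix a smooth function $w>0$ on $\Gamma\backslash\HH$ that equals the coordinate $y$ high in each cusp. We multiply the hyperbolic metric by $w^2$, so that it becomes $dx^2+dy^2$ in the cusps. We equip the bundle of weight-$k$ forms with a Hermitian metric that is constant in the trivializations $f\mapsto f_\fc$ there. Let $W^r$ be the resulting $L^2$-Sobolev space of order $r$, and put $W^r_\delta=e^{2\pi\delta w}W^r$. Near elliptic points we work with equivariant functions on a disc. Transposes are taken with respect to the measure $w^2d\mu$.

We call an elliptic operator $D$ of order $r$ \emph{cylindrical} if, in each cusp, it acts on $f|_kg_\fc$ as a nonzero constant multiple of some $\partial_\tau^j\partial_{\ov\tau}^{r-j}$ plus lower order terms whose coefficients tend to $0$ with all derivatives. Examples are $w^{-2}\rL$, $w^{-1}\rR w$, and $w^{-2n}t^n$. Interior elliptic estimates for such operators are uniform. Hence $f\in W^0_\delta$ and $Df\in W^s_\delta$ imply $f\in W^{r+s}_\delta$.

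\begin{lemma}\label{la:fredholm}
Let $D$ be cylindrical, and let $\delta$ range over an interval that does not contain $\pm\Re\nu$ for any exponent $\nu$. Then $D:W^r_\delta\to W^0_\delta$ is Fredholm, and its image is the annihilator of the kernel of its transpose on $W^r_{-\delta}$. Both kernels are independent of $\delta$.
\end{lemma}

\begin{proof}
Consider the leading term on the full cylinder $\RR/\ZZ\times\RR$. After conjugation by $e^{2\pi\delta y}$ and Fourier transformation of $f_\fc$, the operators $\partial_{\ov\tau}$ and $\partial_\tau$ become the matrices $\pi i(n+\Lambda_\fc\pm(\delta+i\xi))$, where $n\in\ZZ$ and $\xi\in\RR$. These are invertible, with inverse $O((1+|n|+|\xi|)^{-1})$. The leading term is therefore an isomorphism $W^r_\delta\to W^0_\delta$ on the cylinder. High in the cusp the remaining terms are small. Together with interior estimates this gives
\[
  \|f\|_{W^r_\delta}\ll\|Df\|_{W^0_\delta}+\|f\|_{L^2(K_0)}
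\]
for a compact set $K_0$. By Rellich's lemma, $D$ has finite dimensional kernel and closed image. The same applies to its transpose, which proves the first assertion.

The operators $e^{-2\pi\delta w}De^{2\pi\delta w}$ depend continuously on $\delta$, so the index $\ind_\delta D$ is constant. As $\delta$ increases, the kernel of $D$ can only grow and that of its transpose can only shrink. Hence neither changes.
\end{proof}

\begin{lemma}\label{la:index}
If $\delta>0$ differs from all $|\Re\nu|$, then $\ind_\delta(w^{-2}t)=N(\delta)$ in every weight.
\end{lemma}

\begin{proof}
Make $\Lambda_\fc$ triangular in an orthonormal basis, and let $\Lambda^0_\fc$ be the real part of its diagonal. Choose a unitary connection $\nabla$ that acts on $f_\fc$ as $d+2\pi i\Lambda^0_\fc\,dx$ high in the cusps, and put $D_0=-\nabla^*\nabla$. This operator has the same principal symbol as $w^{-2}t$. We join the two by a path of elliptic operators that are asymptotic to $\partial_y^2+(\partial_x+2\pi i\Lambda^s_\fc)^2$, where $\Lambda_\fc^s=s\Lambda_\fc+(1-s)\Lambda^0_\fc$. The real parts of the eigenvalues of $\Lambda^s_\fc$ do not depend on $s$, so all of these operators are Fredholm by the previous proof. It thus suffices to treat $D_0$. As it is formally self-adjoint, we have $\ind_{-\delta}D_0=-\ind_\delta D_0$.

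On the cylinder, each eigenvalue $\nu$ of $\Lambda^0_\fc+n$ gives two solutions of $D_0f=0$. They depend on $y$ through $e^{\pm2\pi\nu y}$, or through $1$ and $y$ if $\nu=0$. Let $Z$ be spanned by those with $|\nu|<\delta$, multiplied by a function $\eta$ that cuts off to the respective cusp. Then $\dim Z=2N(\delta)$.

Suppose that $f\in W^2_\delta$ and $D_0f\in W^0_{-\delta}$. On the full cylinder we solve $D_0u=D_0(\eta f)$ with $u\in W^2_{-\delta}$. Then $\eta f-u$ is a solution of the homogeneous equation in $e^{2\pi\delta|y|}L^2$, so it involves only $|\nu|<\delta$. Hence $f\in W^2_{-\delta}\oplus Z$. It follows that $D_0:W^2_{-\delta}\oplus Z\to W^0_{-\delta}$ and $D_0:W^2_\delta\to W^0_\delta$ have the same kernel, and that the natural map between their cokernels is injective. It is surjective as well, since $W^0_{-\delta}$ is dense in $W^0_\delta$. We conclude that $\ind_\delta D_0=\ind_{-\delta}D_0+2N(\delta)$.
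\end{proof}

\subsection{Surjectivity}

For $a\ge0$ we define the following spaces of forms of weight $k$ and type $\rho$:
\[
  \cE^a_k(\rho)=\bigcap_{\delta>a}\bigcap_rW^r_\delta,\qquad
  \cD^a_k(\rho)=\bigcup_{\delta>a}\bigcap_rW^r_{-\delta},\qquad
  \cE^!_k(\rho)=\bigcup_a\cE^a_k(\rho).
\]
These conditions are preserved by $\rR$, $\rL$, and powers of $w$. By the interior estimates for $w^{-2n}t^n$, the weight spaces of $\cA^a_l(\rho)$ and $\cA^!_l(\rho)$ are the generalized kernels of $t$ on $\cE^a_k(\rho)$ and $\cE^!_k(\rho)$. Those of $\cS^a_l(\rho)$ are the kernels of $t$ on $\cD^a_k(\rho)$.

\begin{proposition}\label{prop:surjective}
The space $Z^a_k=\ker(t|\cD^a_{-k}(\rho^\vee))$ is finite dimensional. The image of $t$ on $\cE^a_k(\rho)$ is its annihilator under \eqref{eq:pairing}, and the kernel has dimension $N(a)+\dim Z^a_k$. If $\Gamma$ has a cusp, then $Z^a_k=0$ for all large $a$. In this case $t$ is surjective on $\cE^!_k(\rho)$, and so is $\rL:\cE^!_{k+2}(\rho)\to\cE^!_k(\rho)$.
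\end{proposition}

\begin{proof}
Choose $a'>a$ such that no $|\Re\nu|$ lies in $(a,a')$. We apply the two lemmas on this interval to $w^{-2}t$, whose transpose is $w^{-2}t$ for $\rho^\vee$. The two kernels are $\ker(t|\cE^a_k(\rho))$ and $Z^a_k$, which gives the dimension formula. If $g\in\cE^a_k(\rho)$ annihilates $Z^a_k$, then $tf=g$ has a solution in $W^2_\delta$ for each $\delta\in(a,a')$. Two such solutions differ by an element of the common kernel, so they all lie in $\cE^a_k(\rho)$.

The spaces $Z^a_k$ decrease with $a$, so they stabilize. Let $g$ lie in all of them. Each Fourier coefficient of $g_\fc$ solves a linear second order system of differential equations on $(0,\infty)$, whose leading coefficient is $1$ and whose other coefficients are bounded on $[1,\infty)$. Together with its derivative it decays faster than any exponential. By Gronwall's inequality it vanishes, and so $g=0$. For the last claim, note that $t=\rL\rR$ in weight $k$ if we choose $l=k+1$.
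\end{proof}

\begin{lemma}\label{la:moderate}
If $\rho$ is unitary, then the elements of $\cA^0_l(\rho)$ have moderate growth.
\end{lemma}

\begin{proof}
Let $t^{d+1}f=0$, and write $(f,tf,\ldots,t^df)|_kg_\fc=F_0+F_1$, where $F_0$ is the Fourier term of exponent $0$. It solves a system of Euler type, so it grows polynomially. We have $|(\partial_x^2+\partial_y^2)F_1|\ll y^{-1}(|F_1|+|\nabla F_1|)$. Moreover, $\int_0^1|\partial_xF_1|^2dx\ge c^2\phi$ for some $c>0$, where $\phi(y)=\int_0^1|F_1|^2dx$. Integration by parts in $x$ gives $\phi''\ge c^2\phi$ for large $y$, that is, $(\phi'+c\phi)'\ge c(\phi'+c\phi)$. Subexponential growth forces $\phi'+c\phi\le0$. Thus $\phi$ decays exponentially, and so does $F_1$ by interior estimates.
\end{proof}

\section{The decomposition of spaces of polyharmonic Maa\ss{} forms}\label{sec:decomposition}

In this section $\Gamma$ has cusps. We write $\rM^!_k$, $\rM^a_k$, and $\rS^a_k$ for the holomorphic elements of $\cE^!_k(\rho)$, $\cE^a_k(\rho)$, and $\cD^a_k(\rho)$.

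If there are two walls, Bol's identity states that $\rR^l=(2i\partial_\tau)^l$ in weight $1-l$. The space $\ker B_+\cap\ker B_-$ therefore consists of the $V(\rho)$-valued polynomials of degree less than $l$ that are invariant under $f\|\gamma=\rho(\gamma)^{-1}f|_{1-l}\gamma$. Here $V(\rho)$ is the representation space of $\rho$. This action on polynomials gives the representation $\rho\otimes\rho_{l-1}$. Nonzero polynomials have moderate growth and do not decay exponentially. Hence for all $a\ge 0$ we have
\begin{equation}\label{eq:h0}
  \dim\Hom(S_*,\cA^!_l(\rho))=\dim\Hom(S_*,\cA^a_l(\rho))=h^0,\qquad \Hom(S_*,\cS^a_l(\rho))=0.
\end{equation}

\subsection{Arbitrary exponential growth}

The next lemma is classical for types of finite image, its second part being a form of the Eichler--Shimura isomorphism. Proposition~\ref{prop:surjective} gives it for all types.

\begin{lemma}\label{la:eichler}
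The space $\rM^!_k$ is infinite dimensional for every $k\in\kappa+2\ZZ$. If there are two walls, then $\rM^!_{l+1}/\partial_\tau^l\rM^!_{1-l}\cong\rH^1(\Gamma,\rho\otimes\rho_{l-1})$.
\end{lemma}

\begin{proof}
Let $j$ be a nonconstant modular function for $\Gamma$ with poles only at the cusps. After adding a constant, we can assume that its zeros are non-elliptic points of $\Gamma\backslash\HH$. Choose a compactly supported form $u$ of weight $k$ that is holomorphic and nonzero near these zeros. Solve $\rL v=j^{-1}\rL u$ with $v\in\cE^!_k(\rho)$. Then $f=u-jv$ is a nonzero element of $\rM^!_k$, and the forms $j^nf$ are linearly independent.

For $g\in\rM^!_{l+1}$ choose a holomorphic $F$ with $\partial_\tau^lF=g$. By Bol's identity, $F$ grows at most exponentially in vertical strips at every cusp, and $p_\gamma=F\|\gamma-F$ is a cocycle with values in polynomials of degree less than $l$. Its class depends only on $g$, and it vanishes if and only if $g\in\partial_\tau^l\rM^!_{1-l}$.

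Conversely, let $p_\gamma$ be a cocycle of $\Gamma/\{\pm1\}$, which has the same cohomology as $\Gamma$. Choose a smooth function $\eta$ on $\HH$ with $\sum_\gamma\eta(\gamma\tau)=1$. We can arrange that it is supported in the union of a compact set and one vertical strip at each cusp, and that it depends only on $x$ high in these strips. Then $u=-\sum_\gamma\eta(\gamma\tau)p_\gamma$ satisfies $u\|\gamma-u=p_\gamma$. In vertical strips at the cusps it grows polynomially with all derivatives. Hence $\rL u\in\cE^!_{-1-l}(\rho)$, and there is $v\in\cE^!_{1-l}(\rho)$ with $\rL v=\rL u$. The form $\partial^l_\tau(u-v)\in\rM^!_{l+1}$ yields the given class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:surjective}, the module $\cA^!_l(\rho)$ is divisible. Since $N(a)\to\infty$, the same proposition shows that $\ker t$ has countably infinite dimension in each weight. We apply Theorem~\ref{thm:divisible}, which settles the case of no wall.

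By Lemma~\ref{la:eichler} and its conjugate, the kernels of $\rL$ and $\rR$ on $\cE^!_k(\rho)$ are infinite dimensional for all $k$. If $p$ is a wall, the kernel of $\rL$ in weight $p+1$ and that of $\rR$ in weight $p-1$ lie in $\cA^!_l(\rho)$. For one wall this gives $m_\pm=\infty$. For two walls it gives $m_*+m_\pm=\infty$, while $m_*=h^0$ is finite by~\eqref{eq:h0}. Finally, $\ker A_+=\rM^!_{l+1}$ and $\ker B_-=\rM^!_{1-l}$, so $m_J=h^1$ by Lemma~\ref{la:eichler}.
\end{proof}

\subsection{Prescribed growth}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For large $a$ we apply Proposition~\ref{prop:surjective} to $\rho$ and $\rho^\vee$ at the finitely many weights that correspond to vertices. We find that $\cS^a_l(\rho)=0$ and that $\cA^a_l(\rho)$ is divisible with $\dim\ker t=N(a)$.

Now let $\rho$ be unitary, so that $\kappa$ is real, and write $\cS=\cS^a_l(\rho)$. The Petersson product pairs $\cE^a_k(\rho)$ with $\cD^a_k(\rho)$. It is positive definite on the latter, and $\rR$ is adjoint to $-\rL$. The weight spaces $\cS_k$ are finite dimensional, so $\cS$ is semisimple of finite length. Conjugation maps $\cS_k$ onto $Z^a_k$. Indeed, this is clear if $l^2$ is real, and otherwise both spaces vanish because $C$ is symmetric. Proposition~\ref{prop:surjective} now gives
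\[
  \cE^a_k(\rho)=\cS_k\oplus\cS_k^\perp,\qquad t\,\cS_k^\perp=t\,\cE^a_k(\rho)=\cS_k^\perp.
\]
The orthogonal complement of $\cS$ in $\cA^a_l(\rho)$ is thus a divisible submodule with $\dim\ker t=N(a)$.

In both cases Theorem~\ref{thm:divisible} provides the decomposition, and Theorem~\ref{thm:criterion} the criterion. Since $S_+$ has multiplicity $\dim\rS^a_{l+1}$ in $\cS^a_l(\rho)$, we find for one wall that
\begin{equation}\label{eq:mult1}
  m_+=\dim\rM^a_{l+1}-\dim\rS^a_{l+1},\qquad m_-=N(a)-m_+.
\end{equation}
For two walls we also use \eqref{eq:h0} and obtain
\begin{equation}\label{eq:mult2}
\begin{aligned}
  m_*&=h^0, & m_J&=\dim\rM^a_{l+1}-\dim\rS^a_{l+1}-m_+,\\
  m_+&=\dim\rM^a_{1-l}-h^0,\qquad & m_-&=N(a)-m_*-m_+-m_J.
\end{aligned}
\end{equation}
This finishes the proof.
\end{proof}

In Example~\ref{ex:D} we have $N(a)=2a+1$ and $h^0=0$. Multiplication by powers of the discriminant shows that $\rM^a_{l+1}$, $\rS^a_{l+1}$, and $\rM^a_{1-l}$ have dimensions $s+1+a$, $\max(s-a,0)$, and $\max(a-s,0)$. Conjugation interchanges $S_+$ and $S_-$, and \eqref{eq:mult2} gives the stated decomposition.

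\subsection{The ten cases}

Let $f$ be polyharmonic of weight $k\in\ZZ$ and exact depth $d$, that is, $g=\Delta_k^df\ne0$ and $\Delta_kg=0$. We recall the cases from~\cite[Section~3.5]{ABR}.
\begin{itemize}
\item For $k<1$: Ia if $\rL g=0=\rR^{1-k}g$; Ib if only $\rL g$ vanishes; Ic if only $\rR^{1-k}g$ vanishes; Id if neither does.
\item For $k=1$: IIa if $\rL g=0$; IIb otherwise.
\item For $k>1$: IIIc if $\rL^kg\ne0$; IIIb if $\rL g\neq0=\rL^kg$; IIId if $d\ge1$ and $\rL^k\Delta_k^{d-1}f=0$; IIIa otherwise.
\end{itemize}
By~\cite[Classification~A]{ABR}, the module generated by $f$ is determined by $k$, $d$, and the case. This is a statement about cyclic diagrams, so it holds for all lattices. It also applies to $k\in\CC\setminus\ZZ$, where $l=k-1$ is the only wall and Cases IIa and IIb are defined as for $k=1$.

Models for these modules are generated by the vector $t^{-d-1}\in E$ at a vertex of a standard module. Reading off the labels of the arrows, we find the following cases.
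\begin{center}
\begin{tabular}{lcccccc}
\toprule
 & \multicolumn{4}{c}{two walls} & \multicolumn{2}{c}{one wall}\\
\cmidrule(lr){2-5}\cmidrule(lr){6-7}
 & $I_*$ & $I_+$ & $I_-$ & $J$ & $I_+$ & $I_-$\\
\midrule
vertex $*$, weight $1-l$ & Ia & Ib & Ic & Id & & \\
vertex $+$, weight $1+l$ & IIIb & IIId & IIIc & IIIa & IIa & IIb\\
\bottomrule
\end{tabular}
\end{center}
The entry IIId requires $d\ge1$. For $d=0$ the vectors at the vertex $+$ of $I_+$ and $J$ both generate $S_+$, which explains why there are only nine harmonic cases.

\begin{corollary}\label{cor:cases}
Let $m_i$ and $m_J$ be the multiplicities in $\cA^!_l(\rho)$, or in $\cA^a_l(\rho)$ for $a$ as in Theorem~\ref{thm:C}. Apart from IIa and IIIa in depth $0$, which are the holomorphic forms, a case occurs in a given depth if and only if the following condition holds:
\begin{center}
\begin{tabular}{cccc}
\toprule
Ia, IIIb & Ib, IIa, IIId & Ic, IIb, IIIc & Id, IIIa\\
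\midrule
$m_*>0$ & $m_+>0$ & $m_->0$ & $m_J+\min(m_+,m_-)>0$\\
\bottomrule
\end{tabular}
\end{center}
\end{corollary}

\begin{proof}
The models inside $I_*$ have socle $S_*$. The remaining ones inside $I_\pm$ have socle $S_\pm$ and $\dim U^2_\pm=1$. Those inside $J$ have socle $S_+\oplus S_-$, with $\dim U^1_\pm=1$ and $U^2_\pm=0$. Now apply Theorem~\ref{thm:criterion} and~\eqref{eq:h0}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
By Theorem~\ref{thm:A} we have $m_i=\infty$ for $i\ne*$ and $m_*=h^0$. The inequalities \eqref{eq:criterion} thus reduce to $\dim U^0_*(M)\le h^0$, and $U^0_*(M)=\Hom(S_*,M)$. Among the ten cases, only Ia and IIIb contain $S_*$, and they contain it once.
\end{proof}

\section{Cuspidal realizations}\label{sec:cuspidal}

We now allow $\Gamma$ to be cocompact, in which case all growth conditions are void. All weights in this section are integral. Induction from a subgroup of finite index identifies spaces of forms, and it preserves moderate growth and cuspidality. To prove Theorem~\ref{thm:E}, we may therefore assume that $\Gamma/\{\pm1\}$ is torsion-free and that the compactification $\cX$ of $\Gamma\backslash\HH$ has genus $g_0\ge1$. For the second assumption, note that a sphere with at least three punctures has a cyclic triple cover of genus~$1$.

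The spectral families in~\cite{ABR} vary the eigenvalue for a fixed type. We instead vary the type, first to reach a prescribed eigenvalue and then to produce forms of higher depth.

\subsection{Twisting by characters}

Fix a line bundle $\Theta$ on $\cX$ whose square is the canonical bundle. Its sections over $\Gamma\backslash\HH$ are $f(\tau)\sqrt{d\tau}$, where $f$ has weight $1$ for a character $\chi:\Gamma\to\{\pm1\}$. At a cusp, $\Theta$ is generated by $\sqrt{dq}$, which is a constant multiple of $q^{1/2}\sqrt{d\tau}$. The exponents of $\chi$ therefore lie in $\frac12+\ZZ$. In particular, $N(0)=0$, and Lemma~\ref{la:fredholm} applies on the interval $|\delta|<\frac12$. It shows that the kernel of a cylindrical operator on $W^r$ consists of exponentially decaying forms.

Let $\alpha=\alpha(\tau)d\tau$ be a holomorphic and $\beta=\beta(\tau)d\ov\tau$ an antiholomorphic differential on $\cX$. The function $e_{\alpha,\beta}(\tau)=\exp\int_i^\tau(\alpha+\beta)$ transforms by a character $\psi_{\alpha,\beta}$. Multiplication by it identifies forms for $\chi$ with forms for $\chi\psi_{\alpha,\beta}$ and preserves all growth conditions. Under this identification the Maa\ss{} operators become
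\[
  \rR^\alpha=\rR+2i\alpha(\tau),\qquad \rL^\beta=\rL-2iy^2\beta(\tau).
\]

The proof of the next proposition uses large gauge transformations to suppress a potential. This device is familiar from the asymptotics of Fermi curves of Dirac operators on tori; see~\cite[Section~2.2]{Sch}.

\begin{proposition}\label{prop:eigenvalue}
For every $\lambda\in\CC$ there are $\alpha$, $\beta$, and $\beta_1$ such that $\rR^\alpha\rL^{\beta}f=\lambda f$ for some nonzero $f\in\cD^0_1(\chi)$, while $\rR^\alpha\rL^{\beta_1}-\lambda$ is injective on $\cD^0_1(\chi)$. If $\lambda=0$, we can arrange that $\rL^\beta f=0$.
\end{proposition}

\begin{proof}
Consider the cylindrical operators $D_\beta=w^{-2}\rL^\beta$ in weight $1$ and $D'_\alpha=w^{-1}\rR^\alpha w$ in weight $-1$, both from $W^1$ to $W^0$. Let $\mathcal L_\beta$ be the line bundle of degree $0$ defined by $\ov\partial+\beta$. Every point of the Jacobian is of this form. The kernels of $D_\beta$ and of its transpose $-D_{-\beta}$ are $\rH^0(\cX,\Theta\otimes\mathcal L_\beta^{\pm1})$, and they have the same dimension by Riemann--Roch. The effective line bundles of degree $g_0-1$ form a nonempty proper subset of all line bundles of this degree. Hence there are $\beta_0$ and $\beta_1$ such that $D_{\beta_0}$ has nonzero kernel and $D_{\beta_1}$ is invertible. Put $\alpha_0=\ov{\beta_1}$. Up to powers of $w$, conjugation identifies the kernels of $D'_{\alpha_0}$ and its transpose with those for $D_{\beta_1}$. So $D'_{\alpha_0}$ is invertible as well.

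Choose a holomorphic differential $\omega\ne0$ such that $\omega-\ov\omega$ has periods in $2\pi i\ZZ$. Then $\epsilon=e_{\omega,-\ov\omega}$ is a map from $\cX$ to the unit circle, and it is a submersion outside finitely many points. By the Riemann--Lebesgue lemma, multiplication by $\epsilon^n$ tends to $0$ in the weak operator topology of $W^0$. For $\alpha_n=\alpha_0+n\omega$, the operator $D'_{\alpha_n}=\epsilon^{-n}D'_{\alpha_0}\epsilon^n$ is invertible. We set
\[
  Q_n=w^{-1}(D'_{\alpha_n})^{-1}w^{-1}
     =\epsilon^{-n}\circ\big(w^{-1}(D'_{\alpha_0})^{-1}\big)\circ\epsilon^n\circ w^{-1}:\;W^1\longrightarrow W^0.
\]
The map $w^{-1}:W^1\to W^0$ is compact. Thus $\epsilon^n$ is enclosed by two compact operators, and $\|Q_n\|\to0$. If $f\in W^1$ satisfies $D_\beta f=\lambda Q_nf$, then $\rR^{\alpha_n}\rL^\beta f=\lambda f$, and hence $f\in\cD^0_1(\chi)$. Conversely, the second equation implies the first one for $f\in\cD^0_1(\chi)$.

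The operator $P=D_{\beta_1}-D_{\beta_0}$ is multiplication by a decaying function, so it is compact from $W^1$ to $W^0$. On $\ker D_{\beta_0}$, the operator $D_{\beta_1}^{-1}P$ has eigenvalue $1$. For large $n$ the operator $D_{\beta_1}-\lambda Q_n$ is invertible, and $(D_{\beta_1}-\lambda Q_n)^{-1}P$ tends to $D_{\beta_1}^{-1}P$ in norm. Nonzero eigenvalues of compact operators persist under small perturbations. We can therefore fix a large $n$ for which this operator has an eigenvalue $\theta\neq0$. An eigenvector $f$ satisfies $D_\beta f=\lambda Q_nf$ with $\beta=\beta_1-\theta^{-1}(\beta_1-\beta_0)$. All claims follow with $\alpha=\alpha_n$.
\end{proof}

\subsection{Derivatives of families of types}

Let $\sigma=\chi$ and $k=1$, or let $\Gamma$ be cocompact, $\sigma$ trivial, and $k=0$. Let $\alpha_s$ and $\beta_s$ be affine linear in $s\in\CC$. We abbreviate $e_s=e_{\alpha_s,\beta_s}$ and $t_s=e_s^{-1}te_s$. Via its Taylor expansion at $s=0$, the character $\sigma\psi_{\alpha_s,\beta_s}$ defines an $n$-dimensional representation $\sigma_n$ on $s^{-n}\CC[\![s]\!]/\CC[\![s]\!]$. We have $\sigma_n\subset\sigma_{n+1}$.

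\begin{lemma}\label{la:deformation}
If $t_s$ is injective on $\cD^0_k(\sigma)$ for one value of $s$, then $t$ is surjective on $\bigcup_n\cD^0_k(\sigma_n)$.
\end{lemma}

\begin{proof}
Multiplication by the Taylor series of $e_s$ identifies $\cD^0_k(\sigma)\otimes\CC(\!(s)\!)/\CC[\![s]\!]$ with this union, and $t_s$ with $t$. Let $g(s)$ be a polynomial in $s^{-1}$ with coefficients in $\cD^0_k(\sigma)$. Choose $0<\delta<\frac12$ such that they lie in $W^r_{-\delta}$ for all $r$. The operators $w^{-2}t_s:W^2_{-\delta}\to W^0_{-\delta}$ form a holomorphic Fredholm family. Their index is $0$, by Lemmas~\ref{la:fredholm} and~\ref{la:index} and by continuity in $\alpha$ and $\beta$. One of them is injective and thus invertible. By the analytic Fredholm theorem, the inverse is meromorphic in $s$.

The polar part of $(w^{-2}t_s)^{-1}w^{-2}g(s)$ at $s=0$ is then a preimage of $g$. Its coefficients solve a triangular system with diagonal entries $w^{-2}t_0$, so they lie in $\cD^0_k(\sigma)$ by elliptic regularity.
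\end{proof}

We call a simple Harish-Chandra module $S$ \emph{realizable} if every finite length submodule of its injective hull $I(S)$ embeds into the forms of moderate growth for some representation of $\Gamma$. We call it \emph{cuspidally realizable} if cusp forms suffice.

\begin{proposition}\label{prop:base}
The simple modules with odd weights in blocks without wall are cuspidally realizable, and so is the simple module of lowest weight $1$. The trivial module is realizable.
\end{proposition}

\begin{proof}
In weight $1$ we have $t=\rR\rL-l^2/4$. Apply Proposition~\ref{prop:eigenvalue} with $\lambda=l^2/4$, and put $\alpha_s=\alpha$ and $\beta_s=\beta+s(\beta_1-\beta)$. Let $M$ be the generalized kernel of $t$ on $\bigoplus_{k}\bigcup_n\cD^0_k(\sigma_n)$, where $k$ runs through the odd integers. In both cases under consideration we can take $V_o=M_1$, and $t$ is surjective on it by Lemma~\ref{la:deformation}. The vector $v=s^{-1}e_0f$ vanishes under $t$, and also under $\rL$ if $l=0$. By Lemma~\ref{la:chain}, $M$ contains $I_\circ$ or $I_+$, respectively. A submodule of finite length is finitely generated, so it consists of cusp forms for a single $\sigma_n$.

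The injective hull of the trivial module is $I_*$ for $l=1$. If $\Gamma$ has cusps, it occurs with moderate growth for the trivial type, by Theorem~\ref{thm:C}, \eqref{eq:mult2}, and Lemma~\ref{la:moderate}. If $\Gamma$ is cocompact, take $\sigma$ trivial and $(\alpha_s,\beta_s)=(s\omega,-s\ov\omega)$. For small real $s\neq0$ the character $\psi_{\alpha_s,\beta_s}$ is unitary and nontrivial. By the maximum principle it admits no nonzero harmonic function, so Lemma~\ref{la:deformation} applies. The vector $v=s^{-1}$ vanishes under $\rR$ and $\rL$, and Lemma~\ref{la:chain} yields $I_*$.
\end{proof}

\subsection{Altering weights}

As in~\cite{BK,ABR}, we shift weights by means of the functions
\[
  \fe_{r,m-r}(\tau)=\tfrac{(-1)^{m-r}}{r!}\,y^{r-m}(z-\tau)^r(z-\ov\tau)^{m-r},\qquad 0\le r\le m,
\]
which take values in the polynomials in $z$ of degree at most $m$. They have weight $m-2r$ and type $\rho_m$ for all of $G$, and they span the simple $\lieg$-module $F_m$ of dimension $m+1$. They have moderate growth, and their values form a basis at each $\tau$. By the product rule, an embedding of $M$ into the forms for $\rho$ therefore gives an embedding of $M\otimes F_m$ into the forms for $\rho\otimes\rho_m$. This preserves moderate growth and cuspidality. We also use that tensoring with $F_m$ preserves $\cC$ and the class of Harish-Chandra modules~\cite{Ko}.

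\begin{lemma}\label{la:translation}
Let $S$ and $S'$ be simple with $S\subseteq S'\otimes F_m$. If $S'$ is realizable or cuspidally realizable, then so is $S$.
\end{lemma}

\begin{proof}
Tensoring with $F_m$ is exact and self-adjoint, so $I(S')\otimes F_m$ is injective in $\cC$. It contains $S$ and hence $I(S)$. Every finite length submodule of $I(S)$ thus lies in $M'\otimes F_m$ for a finite length submodule $M'\subset I(S')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
We first show that every infinite dimensional simple Harish-Chandra module $S$ for $G$ is cuspidally realizable.

Suppose that $S$ has lowest weight $k\ge1$, and let $S'$ be the simple module of lowest weight $1$. In $S'\otimes F_{k-1}$ the weights $k$ and $k-2$ have multiplicities $k$ and $k-1$. Hence some nonzero vector of weight $k$ vanishes under $Y$, and it generates $S$. Proposition~\ref{prop:base} and Lemma~\ref{la:translation} apply. Highest weight modules follow by conjugation.

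Otherwise the block of $S$ has no wall. Odd weights are covered by Proposition~\ref{prop:base}. For even weights, let $S'$ be a simple quotient of $S\otimes F_1$. Then $S\subseteq S'\otimes F_1$ by adjunction. The weights of $S'$ are thus odd and unbounded in both directions, so its block has no wall, and Lemma~\ref{la:translation} applies again. The same lemma, applied to the trivial module, shows that all $F_m$ are realizable.

Now let $M$ be arbitrary. It embeds into a finite direct sum of modules $I(S)$, where $S$ runs through the summands of its socle. Its projections to the $I(S)$ have finite length. We realize each of them and take the direct sum of the representations of $\Gamma$ involved. This proves (1), and also that the condition in (2) is sufficient. It is necessary, because the lowest weight vector of a finite dimensional simple submodule is a polynomial in $\tau$, which cannot decay exponentially.
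\end{proof}

\begin{remark}\label{rm:sharp}
For $\sigma=\chi$, the types $\sigma_n$ have their exponents in $\frac12+\ZZ$, so $N(0)=0$. For large $n$, the proof of Proposition~\ref{prop:base} shows that $\cA^0_l(\sigma_n)$ is not semisimple. The assumption in Theorem~\ref{thm:C} that $\rho$ is unitary or $a$ is large can therefore not be omitted.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{ABR} C.~Alfes, I.~Burban, and M.~Raum. A classification of polyharmonic Maa\ss{} forms via quiver representations. \emph{J. Algebra} 661 (2025). arXiv:2207.02278.

\bibitem{AR} C.~Alfes-Neumann and M.~Raum. A classification of harmonic weak Maa\ss{} forms of half-integral weight. \emph{Res. Number Theory} 9 (2023).

\bibitem{BK} K.~Bringmann and S.~Kudla. A classification of harmonic Maass forms. \emph{Math. Ann.} 370 (2018).

\bibitem{BG} I.~Burban and W.~Gnedin. Representation theory of the Gelfand quiver and Harish-Chandra modules for $\SL(\RR)$. arXiv:2604.00274 (2026).

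\bibitem{Cas} W.~Casselman. Automorphic forms and a Hodge theory for congruence subgroups of $\SL(\ZZ)$. \emph{Lie group representations II}. Lecture Notes in Math. 1041 (1984).

\bibitem{Fr} J.~Franke. Harmonic analysis in weighted $L_2$-spaces. \emph{Ann. Sci. \'Ecole Norm. Sup.} 31 (1998).

\bibitem{GV} M.~Gerbelli-Gauthier and A.~Venkatesh. Cohomology of Fuchsian groups and Fourier interpolation. arXiv:2406.19511 (2024).

\bibitem{Ko} B.~Kostant. On the tensor product of a finite and an infinite dimensional representation. \emph{J. Funct. Anal.} 20 (1975).

\bibitem{LR} J.~C.~Lagarias and R.~C.~Rhoades. Polyharmonic Maass forms for $\mathrm{PSL}(2,\ZZ)$. \emph{Ramanujan J.} 41 (2016).

\bibitem{LM} R.~B.~Lockhart and R.~C.~McOwen. Elliptic differential operators on noncompact manifolds. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 12 (1985).

\bibitem{Mat} T.~Matsusaka. Polyharmonic weak Maass forms of higher depth for $\SL(\ZZ)$. \emph{Ramanujan J.} 51 (2020).

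\bibitem{PSS} A.~Pitale, A.~Saha, and R.~Schmidt. Representations of $\SL(\RR)$ and nearly holomorphic modular forms. \emph{RIMS K\^oky\^uroku} 1973 (2015).

\bibitem{Sch} M.~U.~Schmidt. A proof of the Willmore conjecture. arXiv:math/0203224 (2002).

\bibitem{SP} R.~Schulze-Pillot. Weak Maa\ss{} forms and $(\lieg,K)$-modules. \emph{Ramanujan J.} 26 (2011).

\end{thebibliography}

\end{document}
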